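\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,theorem,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\G{\mathbb{G}}
\def\H{\mathbb{H}}
\def\P{\mathbb{P}}
\def\Ac{\mathcal{A}}
\def\Bc{\mathcal{B}}
\def\Dc{\mathcal{D}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Rc{\mathcal{R}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\x{\boldsymbol{x}}
\def\z{\mathbf{z}}
\def\ep{\hbox{ }\hfill$\Box$\medskip}
\def\epR{\hbox{ }\hfill$\lozenge$}
\allowdisplaybreaks

\begin{document}

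\title{A Short Proof of the Randomization Theorem and of the BSDE Representation for Controlled Infinite-Dimensional Jump-Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bandini, Confortola and Cosso showed that the value of a path-dependent control problem for a Hilbert space valued jump-diffusion equals the value of a randomized problem, in which one controls the intensity of a Poisson random measure. They deduced a representation of the value by a backward stochastic differential equation with non-positive jumps. We give a short proof of the equality of the two values, on a single probability space and with no construction of point processes. One inequality is a backward induction on a finite tree; the other follows from an explicit intensity. We then derive the backward equation and the randomized dynamic programming principle. For rewards of superlinear growth the original statements need a moment condition on the jumps; we supply it and show by an example that it cannot be omitted.
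\end{abstract}

\noindent{\bf Keywords:} Randomization of controls, constrained backward SDEs, path-dependent stochastic evolution equations, backward induction.

\medskip

\noindent{\bf 2020 Mathematics Subject Classification:} 60H10, 60H15, 93E20.

\section{Introduction}

This paper is concerned with the optimal control of a process $X$ in a Hilbert space $H$, driven by a cylindrical Brownian motion $W$ and a compensated Poisson random measure $\tilde\pi$:
\begin{equation}\label{SDE}
dX_t=AX_t\,dt+b_t(X,\alpha_t)\,dt+\sigma_t(X,\alpha_t)\,dW_t+\int_{U\setminus\{0\}}\gamma_t(X,\alpha_t,z)\,\tilde\pi(dt\,dz),\qquad X_0=x_0.
\end{equation}
The coefficients may depend on the past of $X$, the diffusion may degenerate, and the control $\alpha$ takes values in a Borel space $\Lambda$. The reward and the value are
\begin{equation}\label{value}
\Phi(\alpha)=\int_0^T f_t(X^\alpha,\alpha_t)\,dt+g(X^\alpha),\qquad V_0=\sup_\alpha\E[\Phi(\alpha)].
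\end{equation}
In the randomization method, $\alpha$ is replaced by the last mark $I$ of an independent Poisson random measure $\theta$ on $(0,\infty)\times\Lambda$. One then maximizes the expectation of $\Phi(I)$ over equivalent changes of the intensity of $\theta$, which gives a value $V_0^\Rc$. The main result of Bandini, Confortola and Cosso \cite[Theorems 4.1 and 5.1]{BCC} is
\[
V_0\ =\ V_0^\Rc\ =\ \E[Y_0],
\]
where $Y$ is the minimal solution of a backward stochastic differential equation (BSDE) with non-positive jumps.

The method goes back to \cite{Bouchard} and \cite{KMPZ}, for switching and impulse control. It was applied to fully non-linear Hamilton-Jacobi-Bellman equations in \cite{KP}, by means of viscosity solutions. Probabilistic proofs of $V_0=V_0^\Rc$ were given in \cite{FP} for the weak formulation and in \cite{BCFP} for the strong one. The scheme of \cite{BCFP} is followed in \cite{BCC}, is adapted to mean-field control in \cite{DKP}, and is streamlined in the survey \cite{Fuhrman}. It has three parts. First, $V_0^\Rc$ is shown not to depend on the probability space. Second, for each intensity, a point process with the corresponding law is built on a product space by a change of time and of marks. Third, each control is approximated on another extension by a marked point process, whose compensator is computed and bounded, and which is turned into a Poisson measure by an inverse Girsanov transformation.

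We need none of these three parts. A control that is constant on the cells of a finite time grid, with values in a finite set, is a random choice among finitely many deterministic controls. For such controls both inequalities are elementary.
\begin{itemize}
\item Backward induction on the finite tree of choices gives a control that does not look at $\theta$ and is as good as any control that does, under any intensity. Hence $V_0^\Rc\le V_0$.
\item Marks that arrive at rate $n$ within distance $1/n$ of $\alpha_t$, and at a rate of order $1/n$ elsewhere, force $I$ to follow $\alpha$. Hence $V_0\le V_0^\Rc$.
\end{itemize}
The whole argument is Section \ref{S:Rand}. It uses the state equation only through the continuity and the locality of $\Phi$.

The ingredients are classical. Approximation by step controls is due to Krylov \cite{Krylov}, and is used to compare weak and strong formulations in \cite{ElKarouiTan}. The backward induction is a form of Blackwell's principle of irrelevant information \cite{Blackwell}, applied under the immersion property of \cite{BremaudYor}. The closest recent work we know is Perninge's \cite{Perninge}, on controller-stopper games with Brownian noise and compact action space, which also works on a single space and passes through finite-valued step controls. For the BSDE we keep the penalization of \cite{KMPZ,KP,BCC} and only shorten the passage to the limit. There we use convex combinations, as in the proof of the Doob-Meyer theorem in \cite{BSV}, and the right-continuity argument of \cite{Peng}.

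Two points about the hypotheses should be stated at once. First, \cite{BCC} assumes only square integrable jumps but uses higher moments of $X$. As a result, its Theorem 4.1 is false as stated for rewards of more than quadratic growth, and its Theorem 5.1 for rewards of more than linear growth (Remark \ref{R:counter}). In those cases, and only in those, we add the missing moment condition. Second, $A$ may generate any strongly continuous semigroup. In this generality the usual maximal inequality for stochastic convolutions, on which the estimates in \cite{BCC} rely, can fail \cite{VvW}. In order not to restrict $A$, we prove the estimates for the state equation in an appendix. They are needed by any proof and do not involve the randomization.

Section \ref{S:Not} contains the assumptions, and Section \ref{S:Control} the control problem and the basic properties of $\Phi$. The equality of the values is Theorem \ref{T:main} in Section \ref{S:Rand}. The BSDE representation is Theorem \ref{T:BSDE} in Section \ref{S:BSDE}. We do not revisit the Markovian applications in \cite[Section 6]{BCC}.

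\section{Notations and assumptions}\label{S:Not}

Fix $T>0$, real separable Hilbert spaces $H$, $U$, $\Xi$, and a Borel space $\Lambda$ with a compatible distance $d_\Lambda\le1$. A complete probability space $(\Omega,\Fc,\P)$ carries three independent objects: an $H$-valued random variable $x_0$, a cylindrical Brownian motion $W$ in $\Xi$, and a Poisson random measure $\pi$ on $(0,\infty)\times U$ with intensity $\lambda_\pi(dz)dt$. We write $\tilde\pi=\pi-\lambda_\pi(dz)dt$, and $\F=(\Fc_t)$ for the completed filtration generated by $x_0,W,\pi$.

Let $D$ be the space of c\`adl\`ag paths $\x\colon[0,T]\to H$, with the right-continuous version $(\Dc_t)$ of its canonical filtration and the associated predictable $\sigma$-algebra $Pred(D)$. For any path we set $\x_t^*=\sup_{s\le t}|\x(s)|$ and $\|\x\|=\x_T^*$. Continuity on $D$ refers to this norm. The Hilbert-Schmidt norm is $|\cdot|_{L_2}$.

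The maps $b,\sigma,f$ are defined on $[0,T]\times D\times\Lambda$, with values in $H$, $L(\Xi;H)$, $\R$ respectively. Moreover $\gamma\colon[0,T]\times D\times\Lambda\times U\to H$ and $g\colon D\to\R$. The following are the assumptions of \cite{BCC}, except for two conditions on $\rho$ which we do not need.

\medskip

\noindent{\bf (A)}
\begin{itemize}
\item[(i)] $A$ generates a strongly continuous semigroup $(e^{tA})_{t\ge0}$ on $H$.
\item[(ii)] $\E|x_0|^{p_0}<\infty$ for some $p_0\ge\max(2,2\bar p)$, with $\bar p$ as in (vi).
\item[(iii)] $\rho\colon U\to[0,\infty)$ is a Borel function with $\int_U\rho^2\,d\lambda_\pi<\infty$.
\item[(iv)] $b$, $f$ and $\sigma v$, for $v\in\Xi$, are $Pred(D)\otimes\Bc(\Lambda)$-measurable; $\gamma$ is $Pred(D)\otimes\Bc(\Lambda)\otimes\Bc(U)$-measurable; $g$ is $\Dc_T$-measurable.
\item[(v)] $g$ is continuous. For all $t$, $z$ and $s\in(0,T]$, the maps $b_t$, $f_t$, $\gamma_t(\cdot,\cdot,z)$ and $e^{sA}\sigma_t$ are continuous on $D\times\Lambda$, the last one with values in $L_2(\Xi;H)$.
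\item[(vi)] There are $\ell,\bar p\ge0$ such that, for all $t,\x,\x',a,z$ and $s\in(0,T]$,
\begin{gather*}
|b_t(\x,a)-b_t(\x',a)|+|e^{sA}(\sigma_t(\x,a)-\sigma_t(\x',a))|_{L_2}\le\ell\,(\x-\x')_t^*,\\
|\gamma_t(\x,a,z)-\gamma_t(\x',a,z)|\le\ell\rho(z)(\x-\x')_t^*,\qquad|\gamma_t(0,a,z)|\le\ell\rho(z),\\
|b_t(0,a)|+|\sigma_t(0,a)|_{L_2}\le\ell,\qquad|f_t(\x,a)|+|g(\x)|\le\ell(1+\|\x\|^{\bar p}).
\end{gather*}
\end{itemize}
For $p\ge2$ we also consider the moment condition

\medskip

\noindent{\bf (M$_p$)}\quad $\int_U\rho^p\,d\lambda_\pi<\infty$.

\medskip

\noindent Note that {\bf (M$_2$)} is already part of {\bf (A)}.

\section{Stochastic optimal control problem}\label{S:Control}

\subsection{Formulation of the control problem}

The set $\Ac$ of admissible controls consists of the $\F$-predictable $\Lambda$-valued processes on $[0,T]$. A mild solution of \eqref{SDE} is a c\`adl\`ag adapted process $X=X^\alpha$ such that
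\[
X_t=e^{tA}x_0+\int_0^te^{(t-s)A}\Big(b_s(X,\alpha_s)\,ds+\sigma_s(X,\alpha_s)\,dW_s+\int_{U\setminus\{0\}}\gamma_s(X,\alpha_s,z)\,\tilde\pi(ds\,dz)\Big).
\]
With $\Phi$ as in \eqref{value}, we put $J(\alpha)=\E[\Phi(\alpha)]$ and $V_0=\sup_{\alpha\in\Ac}J(\alpha)$.

\subsection{The randomized setting}

\noindent{\bf (A$_\Rc$)}\quad $\lambda_0$ is a finite measure on $\Lambda$ with full support, and $a_0\in\Lambda$.

\medskip

Suppose that the space also carries a Poisson random measure $\theta=\sum_{j\ge1}\delta_{(T_j,\eta_j)}$ on $(0,\infty)\times\Lambda$, with $T_1<T_2<\cdots$ and intensity $\lambda_0(da)dt$, independent of $(x_0,W,\pi)$. By Remark \ref{R:space} below, this is no restriction. Let $\F^\theta$ and $\G=(\Gc_t)$ be the completed filtrations generated by $\theta$ and by $(x_0,W,\pi,\theta)$. Like $\F$, they are right-continuous. Let $\Ac^\G\supset\Ac$ be the set of $\G$-predictable controls, with the pseudo-distance $\E\int_0^Td_\Lambda(\alpha_t,\beta_t)\,dt$.

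Let $\Vc$ be the set of $\G$-predictable fields $\nu_t(\omega,a)>0$ that are bounded and bounded away from zero. For an integer $n\ge1$, let $\Vc_n=\{\nu\in\Vc:\nu\le n\}$. For $\nu\in\Vc$, the stochastic exponential of $\int_0^\cdot\int_\Lambda(\nu-1)(\theta(ds\,da)-\lambda_0(da)ds)$ is
\begin{equation}\label{kappa}
\kappa_t^\nu=\exp\Big(\int_0^t\!\int_\Lambda(1-\nu_s(a))\,\lambda_0(da)\,ds\Big)\prod_{T_j\le t}\nu_{T_j}(\eta_j).
\end{equation}
For $\nu\in\Vc_n$ and $s\le t\le T$,
\begin{equation}\label{kappabound}
\kappa_t^\nu/\kappa_s^\nu\ \le\ \bar\kappa_n:=e^{T\lambda_0(\Lambda)}\,n^{\theta((0,T]\times\Lambda)}\ \in\ L^2(\P).
\end{equation}
So $\kappa^\nu$ is a martingale, $d\P^\nu=\kappa_T^\nu\,d\P$ defines a probability equivalent to $\P$, and $L^2(\P)\subset L^1(\P^\nu)$. By Girsanov's theorem, the compensator of $\theta$ on $[0,T]$ under $\P^\nu$ is $\nu_t(a)\lambda_0(da)dt$. When this compensator is deterministic, $\theta$ is a Poisson random measure under $\P^\nu$ \cite[Theorems III.3.17 and II.4.8]{JS}.

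\begin{Lemma}\label{L:immersion}
For $\nu\in\Vc$, $t\le T$ and $\zeta\in L^1(\Fc_T,\P)$, we have $\E^\nu[\zeta|\Gc_t]=\E[\zeta|\Fc_t]$. In particular $\P^\nu=\P$ on $\Fc_T$, and under $\P^\nu$ the increments of $W$ and $\pi$ on $(t,T]$ are independent of $\Gc_t$.
\end{Lemma}
\textbf{Proof.} Since $\theta$ is independent of $\Fc_T$, it keeps its compensator in the filtration $(\Fc_T\vee\Gc_t)_t$. Hence $\kappa^\nu$ is a martingale in that filtration too. For $\zeta\ge0$, Bayes' formula and independence give
\[
\E^\nu[\zeta|\Gc_t]=\E[\zeta\,\kappa_T^\nu/\kappa_t^\nu\,|\,\Gc_t]=\E[\zeta|\Gc_t]=\E[\zeta|\Fc_t].
\]
The general case follows by linearity.
\ep

Thus $W$ and $\pi$ are the same noise under every $\P^\nu$. The next statement collects the usual facts about a Lipschitz equation. It is proved in the Appendix.

\begin{Proposition}\label{P:SDE}
Assume {\bf (A)} and {\bf (M$_p$)} for some $p\in[2,p_0]$. For each $\alpha\in\Ac^\G$, equation \eqref{SDE} has a unique mild solution $X^\alpha$. Moreover, for all $\nu\in\Vc$:
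\begin{enumerate}[\rm(a)]
\item $\E^\nu[\,\|X^\alpha\|^p\,|\,\Gc_t]\le C\big(1+(X^\alpha)_t^*\big)^p$, with $C$ independent of $\alpha,\nu,t$;
\item if $\alpha^n\to\alpha$ in $\Ac^\G$, then $\E^\nu\|X^{\alpha^n}-X^\alpha\|^p\to0$;
\item if $\alpha=\beta$ on $(0,T]\times G$ for an event $G$, then $X^\alpha=X^\beta$ a.s.\ on $G$;
\item if $\alpha\in\Ac$, then $X^\alpha$ is $\F$-adapted; if $\alpha$ is deterministic, the law of $(x_0,W,\pi,X^\alpha)$ does not depend on the probability space.
\end{enumerate}
\end{Proposition}

Let $\H=(\Hc_t)$ be one of $\F$, $\F^\theta$, $\G$. An \emph{$\H$-step control} is given by a grid $0=t_0<\dots<t_m=T$, a finite set $F\subset\Lambda$, and $\Hc_{t_{k-1}}$-measurable $F$-valued variables $\alpha_{t_k}$. It equals $\alpha_{t_k}$ on $(t_{k-1},t_k]$, and $a_0$ at time $0$. We identify a word $w=(w_1,\dots,w_m)\in F^m$ with the deterministic step control equal to $w_k$ on $(t_{k-1},t_k]$.

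\begin{Lemma}\label{L:reward}
Assume {\bf (A)} and {\bf (M$_p$)} with $p=\max(2,\bar p)$.
\begin{enumerate}[\rm(i)]
\item The map $\Phi$ is bounded from $\Ac^\G$ into $L^1(\P)$, and continuous from $\Ac^\G$ into $L^1(\P^\nu)$ for each $\nu\in\Vc$. If $\alpha\in\Ac$, then $\Phi(\alpha)$ is $\Fc_T$-measurable.
\item For a step control $\alpha$, we have $\Phi(\alpha)=\sum_{w\in F^m}1_{\{\alpha=w\}}\Phi(w)$ a.s.
\item Every $\H$-predictable control is a limit of $\H$-step controls.
\end{enumerate}
\end{Lemma}
\textbf{Proof.} Boundedness, measurability and (ii) follow from (a), (d) and (c) respectively. Let $\alpha^n\to\alpha$. By (b), every subsequence has a further subsequence along which $\alpha^n\to\alpha$ a.e.\ and $\|X^{\alpha^n}-X^\alpha\|\to0$ a.s. Along it, $\Phi(\alpha^n)\to\Phi(\alpha)$ a.s., by {\bf (A)}-(v),(vi). The convergence holds in $L^1(\P^\nu)$ because (b) makes $\|X^{\alpha^n}\|^{\bar p}$ uniformly integrable.

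For (iii), replace $\alpha_t$ by the first nearest point among the first $j$ terms of a dense sequence in $\Lambda$. This reduces the claim to controls with finitely many values. Then approximate each level set, in $dt\otimes d\P$-measure, by a finite union of rectangles $(s,t]\times G$ with $G\in\Hc_s$. Such unions form an algebra which generates the predictable $\sigma$-algebra.
\ep

\begin{Remark}\label{R:space}{\rm
In \cite{BCC}, $V_0$ is defined on a space which need not carry $\theta$. Proposition \ref{P:SDE} and Lemma \ref{L:reward} hold there too, reading $\G=\F$ and $\P^\nu=\P$. So $V_0$ is the supremum of $\sum_w\E[1_{\{\alpha=w\}}\Phi(w)]$ over $\F$-step controls. The values of such a control are a.s.\ measurable functions of the past of $(x_0,W,\pi)$. By (d), we obtain the same numbers, hence the same $V_0$, on every space.
\epR}\end{Remark}

\section{The randomized control problem}\label{S:Rand}

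Set $T_0=0$, $\eta_0=I_0=a_0$, and $I_t=\eta_j$ for $T_j<t\le T_{j+1}$. This process is $\F^\theta$-predictable. It is the left-continuous version of the process used in \cite{BCC}, and gives the same state $X:=X^I$ and the same reward. The randomized problem is
\[
J^\Rc(\nu)=\E^\nu[\Phi(I)],\qquad V_0^\Rc=\sup_{\nu\in\Vc}J^\Rc(\nu).
\]
Throughout this section we assume {\bf (A)}, {\bf (A$_\Rc$)} and {\bf (M$_p$)} with $p=\max(2,\bar p)$. We prove two lemmas. The first says that observing $\theta$ is useless, whatever its intensity. The second says that $I$ can be made to follow a deterministic step control.

\begin{Lemma}\label{L:upper}
For every $\nu\in\Vc$ and $\alpha\in\Ac^\G$, we have $\E^\nu[\Phi(\alpha)]\le V_0$.
\end{Lemma}
\textbf{Proof.} By Lemma \ref{L:reward}-(i),(iii), we may assume that $\alpha$ is a $\G$-step control, with grid $(t_k)_{k\le m}$ and values in $F$. Define integrable $\Fc_{t_k}$-measurable variables $v_k(w_1,\dots,w_k)$, indexed by $F^k$, by $v_m(w)=\Phi(w)$ and
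\begin{equation}\label{tree}
v_{k-1}(w_1,\dots,w_{k-1})=\max_{a\in F}\ \E\big[v_k(w_1,\dots,w_{k-1},a)\,\big|\,\Fc_{t_{k-1}}\big].
\end{equation}
The vector $(\alpha_{t_1},\dots,\alpha_{t_k})$ is $\Gc_{t_{k-1}}$-measurable and takes finitely many values. Hence, by Lemma \ref{L:immersion},
\begin{align*}
\E^\nu\big[v_k(\alpha_{t_1},\dots,\alpha_{t_k})\,\big|\,\Gc_{t_{k-1}}\big]
&=\sum_{w\in F^k}1_{\{(\alpha_{t_1},\dots,\alpha_{t_k})=w\}}\,\E\big[v_k(w)\,\big|\,\Fc_{t_{k-1}}\big]\\
&\le v_{k-1}(\alpha_{t_1},\dots,\alpha_{t_{k-1}}).
\end{align*}
Since $\Phi(\alpha)=v_m(\alpha_{t_1},\dots,\alpha_{t_m})$ by Lemma \ref{L:reward}-(ii), it follows that
\[
\E^\nu[\Phi(\alpha)]\le\E^\nu[v_0]=\E[v_0].
\]
Now order $F$, and define $\alpha^*_{t_1},\dots,\alpha^*_{t_m}$ successively: $\alpha^*_{t_k}$ is the first maximizer in \eqref{tree} at $(\alpha^*_{t_1},\dots,\alpha^*_{t_{k-1}})$. This is an $\F$-step control, and for it all the inequalities above are equalities. Taking $\nu\equiv1$, we get $\E[v_0]=J(\alpha^*)\le V_0$.
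\ep

Let $B_n(a)$ be the open ball in $\Lambda$ with centre $a$ and radius $1/n$. For a step control $\alpha$, define
\begin{equation}\label{nu}
\nu_t^{\alpha,n}(a)=\frac1n+n\,\frac{1_{B_n(\alpha_t)}(a)}{\lambda_0(B_n(\alpha_t))}.
\end{equation}
Since $\alpha$ takes finitely many values and $\lambda_0$ has full support, $\nu^{\alpha,n}\in\Vc$. We write $\kappa^{\alpha,n}$, $\P^{\alpha,n}$, $\E^{\alpha,n}$ for the corresponding density, probability and expectation.

\begin{Lemma}\label{L:lower}
For every deterministic step control $w$, we have $\E^{w,n}|\Phi(I)-\Phi(w)|\to0$ as $n\to\infty$.
\end{Lemma}
\textbf{Proof.} Under $\P^{w,n}$, $\theta$ is a Poisson measure with intensity $\nu_t^{w,n}(a)\lambda_0(da)dt$. Let $t\in(t_{k-1},t_k]$. Then $I_t\in B_n(w_k)$ provided that, during $(t_{k-1},t)$, at least one mark falls in this ball and none falls outside it. Therefore
\[
\E^{w,n}[d_\Lambda(I_t,w_t)]\le\frac1n+e^{-n(t-t_{k-1})}+\frac{T\lambda_0(\Lambda)}n,
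\]
and so
\begin{equation}\label{track}
\E^{w,n}\int_0^Td_\Lambda(I_t,w_t)\,dt\ \longrightarrow\ 0.
\end{equation}

For a deterministic control $u$, put $h(u)=\E|\Phi(u)-\Phi(w)|$. By Lemma \ref{L:reward}-(i), $h$ is bounded, and continuous for the pseudo-distance $\int_0^Td_\Lambda(u_t,u_t')\,dt$. Also $h(w)=0$. If $\beta$ is an $\F^\theta$-step control, Lemma \ref{L:reward}-(ii) and the independence of $\Fc_T$ and $\theta$ give
\[
\E\big[\,|\Phi(\beta)-\Phi(w)|\,\big|\,\Fc_T^\theta\big]=h(\beta).
\]
By Lemma \ref{L:reward}-(i),(iii), this identity extends to $\beta=I$. As $\kappa_T^{w,n}$ is $\Fc_T^\theta$-measurable, we obtain $\E^{w,n}|\Phi(I)-\Phi(w)|=\E^{w,n}[h(I)]$, which tends to $0$ by \eqref{track}.
\ep

\begin{Theorem}\label{T:main}
Assume {\bf (A)} and {\bf (A$_\Rc$)}. If $\bar p>2$, assume also {\bf (M$_{\bar p}$)}. Then
\[
V_0\ =\ V_0^\Rc.
\]
\end{Theorem}
\textbf{Proof.} \emph{The inequality $V_0^\Rc\le V_0$.} Take $\alpha=I$ in Lemma \ref{L:upper}.

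\smallskip

\noindent\emph{The inequality $V_0\le V_0^\Rc$.} Let $\alpha$ be an $\F$-step control. By Lemma \ref{L:immersion}, $J(\alpha)=\E^{\alpha,n}[\Phi(\alpha)]$. On the event $\{\alpha=w\}$ we have $\Phi(\alpha)=\Phi(w)$ and, by the pathwise formula \eqref{kappa}, $\kappa_T^{\alpha,n}=\kappa_T^{w,n}$. Hence
\[
|J^\Rc(\nu^{\alpha,n})-J(\alpha)|\le\sum_{w\in F^m}\E\big[1_{\{\alpha=w\}}\,\kappa_T^{w,n}\,|\Phi(I)-\Phi(w)|\big]\le\sum_{w\in F^m}\E^{w,n}|\Phi(I)-\Phi(w)|.
\]
The last sum is finite, and each term tends to $0$ by Lemma \ref{L:lower}. So $J(\alpha)\le V_0^\Rc$. By Lemma \ref{L:reward}-(i),(iii), this inequality extends to every $\alpha\in\Ac$.
\ep

\section{BSDE with non-positive jumps}\label{S:BSDE}

In this section we assume {\bf (A)}, {\bf (A$_\Rc$)} and {\bf (M$_p$)} with $p=\max(2,2\bar p)$, so that $\|X\|^{\bar p}$ and $\Phi(I)$ are in $L^2(\P)$. The filtration is $\G$, and we abbreviate $\int_\Lambda r\,d\lambda_0$ to $\lambda_0(r)$. We use the following spaces.
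\begin{itemize}
\item ${\bf S^2}$ is the space of real c\`adl\`ag adapted processes $Y$ with $\E\|Y\|^2<\infty$.
\item ${\bf K^2}$ is the set of predictable non-decreasing $K\in{\bf S^2}$ with $K_0=0$.
\item ${\bf H^2}$ is the Hilbert space of predictable triples $\z=(Z,L,R)$ with values in $\Xi\times L^2(\lambda_\pi)\times L^2(\lambda_0)$ that are square integrable for $dt\otimes d\P$.
\end{itemize}
The equation is
\begin{align}
Y_t&=g(X)+\int_t^Tf_s(X,I_s)\,ds+K_T-K_t-\int_t^T\!\!\int_\Lambda R_s(a)\,\theta(ds\,da)\label{BSDE}\\
&\quad-\int_t^TZ_s\,dW_s-\int_t^T\!\!\int_UL_s(z)\,\tilde\pi(ds\,dz),\qquad0\le t\le T,\notag\\
R&\le0\qquad dt\otimes d\P\otimes\lambda_0\text{-a.e.}\label{constraint}
\end{align}

\begin{Definition}
A solution $(Y,\z,K)\in{\bf S^2}\times{\bf H^2}\times{\bf K^2}$ of \eqref{BSDE}-\eqref{constraint} is {\bf minimal} if $Y\le Y'$ for every solution $(Y',\z',K')$ in the same space.
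\end{Definition}

For $\z\in{\bf H^2}$, set
\[
N_t(\z)=\int_0^tZ\,dW+\int_0^t\!\!\int_UL\,d\tilde\pi+\int_0^t\!\!\int_\Lambda R\,d\theta,\qquad M_t(\z)=N_t(\z)-\int_0^t\lambda_0(R_s)\,ds.
\]
The map $\z\mapsto M_T(\z)$ is an isometry into $L^2(\Gc_T)$. By Doob's inequality, $\z\mapsto N(\z)$ is bounded from ${\bf H^2}$ into ${\bf S^2}$. In terms of $S_t=Y_t+\int_0^tf_s(X,I_s)\,ds$, equation \eqref{BSDE} reads
\begin{equation}\label{forward}
S=S_0+N(\z)-K,\qquad S_T=\Phi(I).
\end{equation}
By Girsanov's theorem, $N(\z)-\int_0^\cdot\lambda_0(\nu_sR_s)\,ds$ is a local martingale under $\P^\nu$. It is a martingale because its supremum is in $L^2(\P)\subset L^1(\P^\nu)$. So \eqref{forward} implies, for every $\nu\in\Vc$ and every stopping time $\tau$ with values in $[t,T]$,
\begin{equation}\label{basic}
S_t=\E^\nu\Big[S_\tau+K_\tau-K_t-\int_t^\tau\lambda_0(\nu_sR_s)\,ds\,\Big|\,\Gc_t\Big].
\end{equation}

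The $n$-th penalized equation is \eqref{BSDE} with $K_t^n=n\int_0^t\lambda_0((R_s^n)^+)\,ds$ and no constraint. Equivalently, with $q_n(r)=\lambda_0(nr^+-r)$,
\begin{equation}\label{pen}
S^n=S_0^n+M(\z^n)-B^n,\qquad B_t^n=\int_0^tq_n(R_s^n)\,ds,\qquad S_T^n=\Phi(I).
\end{equation}

\begin{Lemma}\label{L:pen}
For each $n\ge1$, the penalized equation has a unique solution $(Y^n,\z^n)\in{\bf S^2}\times{\bf H^2}$. For every stopping time $\tau$ with values in $[t,T]$,
\begin{equation}\label{penrep}
S_t^n=\esssup_{\nu\in\Vc_n}\E^\nu[S_\tau^n|\Gc_t],\qquad\text{and}\qquad\E[S_0^n]=\sup_{\nu\in\Vc_n}J^\Rc(\nu).
\end{equation}
\end{Lemma}
\textbf{Proof.} \emph{Existence and uniqueness.} This is the standard argument of \cite[Lemma 2.4]{TangLi}. By It\^o's formula, the closed space $L^2(\Gc_0)\oplus M_T({\bf H^2})$ contains the real and imaginary parts of
\[
\chi\exp\Big(i\int_0^Tu_1\,dW+i\int_0^T\!\!\int_Uu_2\,d\pi+i\int_0^T\!\!\int_\Lambda u_3\,d\theta\Big),
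\]
for bounded $\Gc_0$-measurable $\chi$ and deterministic simple integrable $u_1,u_2,u_3$. These variables are total, so the space is all of $L^2(\Gc_T)$. Given $\z$, represent $\Phi(I)+\int_0^Tq_n(R_s)\,ds$ as $S_0+M_T(\z')$, and put $S=S_0+M(\z')-\int_0^\cdot q_n(R_s)\,ds$. Write $\delta$ for the difference of two such constructions. It\^o's formula for $e^{ct}|\delta S_t|^2$ gives
\[
\E\int_0^Te^{cs}|\delta\z_s'|^2\,ds\le\frac1c\,\E\int_0^Te^{cs}|\delta q_n(R_s)|^2\,ds.
\]
Since $q_n$ is Lipschitz on $L^2(\lambda_0)$, the map $\z\mapsto\z'$ is a contraction for large $c$.

\smallskip

\noindent\emph{Proof of \eqref{penrep}.} By \eqref{basic}, for $\nu\in\Vc_n$,
\[
S_t^n-\E^\nu[S_\tau^n|\Gc_t]=\E^\nu\Big[\int_t^\tau\lambda_0\big(n(R_s^n)^+-\nu_sR_s^n\big)\,ds\,\Big|\,\Gc_t\Big]\ge0.
\]
Take $\nu=n1_{\{R^n>0\}}+\eps1_{\{R^n\le0\}}$ with $0<\eps<1$. By \eqref{kappabound}, the difference is then at most $\eps\,\E[\bar\kappa_n\int_0^T\lambda_0(|R_s^n|)\,ds\,|\,\Gc_t]$, which tends to $0$ a.s.\ and in $L^1$ as $\eps\to0$. This proves the first formula. For the second, take $t=0$, $\tau=T$ and integrate, using $\P^\nu=\P$ on $\Gc_0$.
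\ep

\begin{Theorem}\label{T:BSDE}
Assume {\bf (A)} and {\bf (A$_\Rc$)}. If $\bar p>1$, assume also {\bf (M$_{2\bar p}$)}. Then \eqref{BSDE}-\eqref{constraint} has a unique minimal solution $(Y,\z,K)$, and
\[
\E[Y_0]\ =\ V_0^\Rc\ =\ V_0,
\]
with $Y_0$ a.s.\ constant when $x_0$ is deterministic. For every $t$ and every stopping time $\tau$ with values in $[t,T]$, the randomized dynamic programming principle holds:
\begin{equation}\label{DPP}
Y_t=\esssup_{\nu\in\Vc}\E^\nu\Big[\int_t^\tau f_s(X,I_s)\,ds+Y_\tau\,\Big|\,\Gc_t\Big].
\end{equation}
This includes the case $\tau=T$, $Y_T=g(X)$. Furthermore:
\begin{enumerate}[\rm(i)]
\item $Y_t^n\uparrow Y_t$ for all $t$, and $Y^n\to Y$ in $L^2(dt\otimes d\P)$;
\item $\|Y\|\le C(1+\|X\|^{\bar p})$ a.s., for a constant $C$;
\item $\z^n\to\z$ weakly in ${\bf H^2}$;
\item $K_t^n\to K_t$ weakly in $L^2(\Gc_t)$ for all $t$.
\end{enumerate}
\end{Theorem}
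\textbf{Proof.} \emph{The process $Y$.} By \eqref{penrep} with $\tau=T$, the sequence $Y_t^n$ is non-decreasing, and $|Y_t^n|\le C(1+(X_t^*)^{\bar p})$ by Proposition \ref{P:SDE}-(a) and Jensen's inequality. By right-continuity, both facts hold a.s.\ for all $t$ at once. Let $Y=\sup_nY^n$ and $S=\sup_nS^n$. Then (i) and (ii) hold, and $\Theta:=\sup_n\|S^n\|\in L^2(\P)$. Since $\Vc_n\uparrow\Vc$, monotone convergence in \eqref{penrep} gives \eqref{DPP} and $\E[Y_0]=V_0^\Rc$. The latter equals $V_0$ by Theorem \ref{T:main}. If $x_0$ is deterministic, $\Gc_0$ is trivial.

\smallskip

\noindent\emph{A bound on $\z^n$.} We have $q_n(r)\ge(n-1)\lambda_0(r^+)\ge0$, so $B^n$ is continuous and non-decreasing. By \eqref{pen} and the martingale property of $M(\z^n)$,
\[
\E[(B_T^n)^2]=2\,\E\int_0^T(B_T^n-B_t^n)\,dB_t^n=2\,\E\int_0^T(S_t^n-S_T^n)\,dB_t^n\le4\,\E[\Theta B_T^n].
\]
Thus $B_T^n$ is bounded in $L^2$. So is $M_T(\z^n)=S_T^n-S_0^n+B_T^n$, which means that $(\z^n)$ is bounded in ${\bf H^2}$. Moreover
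\begin{equation}\label{Rplus}
\E\int_0^T\lambda_0((R_s^n)^+)\,ds\le\frac{\E[B_T^n]}{n-1}\ \longrightarrow\ 0.
\end{equation}

\smallskip

\noindent\emph{Existence.} Let $\z$ be any weak limit point of $(\z^n)$. By Mazur's lemma, there are convex combinations $\bar\z^k$ of $(\z^n)_{n\ge k}$ with $\sum_k\|\bar\z^k-\z\|_{\bf H^2}<\infty$. Then $N(\bar\z^k)\to N(\z)$ uniformly in $t$, a.s. The constraint \eqref{constraint} follows from \eqref{Rplus} by convexity.

The same convex combinations of $(S^n)$ converge pointwise to $S$. Hence those of $K^n=S_0^n-S^n+N(\z^n)$ converge, a.s.\ for all $t$, to
\[
K:=S_0-S+N(\z).
\]
As a pointwise limit of continuous, adapted, non-decreasing processes, $K$ is predictable and non-decreasing. Also $K_0=0$ and $K_T\in L^2$. In particular $S$ has one-sided limits, and $S_{t+}\ge\sup_nS_{t+}^n=S_t$. This gives $K_{t+}\le K_t$, so $K$ and $S$ are c\`adl\`ag. Therefore $(Y,\z,K)$ solves \eqref{BSDE}-\eqref{constraint}.

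\smallskip

\noindent\emph{Minimality and uniqueness.} For any solution $(Y',\z',K')$, identity \eqref{basic} and $R'\le0$ give $S_t'\ge\E^\nu[\Phi(I)|\Gc_t]$ for all $\nu\in\Vc$. So $Y'\ge Y$, by \eqref{DPP} with $\tau=T$ and right-continuity. If $Y'=Y$, then by \eqref{forward} the martingale $M(\z'-\z)$ is predictable and of finite variation. It therefore vanishes, whence $\z'=\z$ and $K'=K$. In particular, the bounded sequence $(\z^n)$ has only one weak limit point, which proves (iii). Finally, (iv) follows from (i), (iii) and $K_t^n=S_0^n-S_t^n+N_t(\z^n)$.
\ep

\begin{Remark}\label{R:counter}{\rm
The moment conditions cannot be omitted. Take $H=U=\R$, $\Lambda=\{0,1\}$, $a_0=1$, $x_0=0$, $A=b=\sigma=f=0$, and, for some $r>2$,
\[
\gamma_t(\x,a,z)=az,\qquad\rho(z)=|z|,\qquad\lambda_\pi(dz)=z^{-1-r}1_{\{z>1\}}\,dz,\qquad g(\x)=-|\x(T)|^{\bar p}.
\]
All the assumptions of \cite{BCC} hold. The event $\{T_1>T\}$ has positive probability and is independent of $\pi$. On it, each $\kappa_T^\nu$ is bounded below by a positive constant, and $X_T=\int_0^T\int_Uz\,\tilde\pi(ds\,dz)$, a variable whose $r$-th absolute moment is infinite. If $\bar p=r$, then $V_0=J(0)=0$ while $J^\Rc(\nu)=-\infty$ for every $\nu$. If $\bar p=r/2$, then $g(X)\notin L^2$, so \eqref{BSDE} has no solution in ${\bf S^2}$.

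The only role of {\bf (M$_p$)} is to make true the moment estimates used in \cite{BCC}. In both theorems it may be replaced by estimate (a) of Proposition \ref{P:SDE} with $p=p_0$. Indeed, that estimate supplies the uniform integrability in Lemma \ref{L:reward} and the bound on $Y^n$, and (b) is then needed only with $p=2$.
\epR}\end{Remark}

\appendix

\section{Appendix: the state equation}

We prove Proposition \ref{P:SDE}. Fix $\nu\in\Vc$ and write $\E$ for $\E^\nu$. By Lemma \ref{L:immersion}, no constant below depends on $\nu$. We set $\gamma=0$ at $z=0$, and use two standard inequalities.
\begin{itemize}
\item \emph{Burkholder and Kunita} (see \cite{DZ,MR}). For $r\ge2$ and predictable integrands $v,u$, with values in $L_2(\Xi;H)$ and $H$,
\begin{equation}\label{Kunita}
\E\Big|\int v\,dW+\iint u\,d\tilde\pi\Big|^r\le C_r\,\E\Big[\Big(\int|v|_{L_2}^2\,ds+\iint|u|^2\,d\lambda_\pi ds\Big)^{r/2}+\iint|u|^r\,d\lambda_\pi ds\Big].
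\end{equation}
\item \emph{Lenglart} (see \cite[Proposition IV.4.7]{RY}). Let $P\ge0$ be right-continuous and adapted, and let $Q$ be continuous, adapted and non-decreasing, with $Q_0=0$. If $\E P_\tau\le\E Q_\tau$ for all bounded stopping times $\tau$, then $\E\sqrt{P_t^*}\le3\,\E\sqrt{Q_t}$.
\end{itemize}
A predictable triple $\psi=(\psi^1,\psi^2,\psi^3)$ is \emph{dominated by} $\phi$ if, $ds\otimes d\P$-a.e., $|\psi_s^1|+|\psi_s^2|_{L_2}\le\phi_s$ and $|\psi_s^3(\cdot)|\le\phi_s\,\rho(\cdot)$. Its convolution is
\[
\Gamma_t(\psi)=\int_0^te^{(t-s)A}\Big(\psi_s^1\,ds+\psi_s^2\,dW_s+\int_U\psi_s^3(z)\,\tilde\pi(ds\,dz)\Big).
\]
The next lemma is proved by dyadic chaining, with a truncation of the jumps that depends on the scale.

\begin{Lemma}\label{L:conv}
Assume {\bf (A)} and {\bf (M$_p$)}. Let $\phi\ge0$ be adapted and non-decreasing, with $\E\phi_T^p<\infty$.
\begin{enumerate}[\rm(i)]
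\item If $\psi$ is dominated by $\phi$, then $\Gamma(\psi)$ has a c\`adl\`ag version, and for every $\eps>0$
\begin{equation}\label{maximal}
\E\big[(\Gamma(\psi)_t^*)^p\big]\le\eps\,\E\phi_t^p+C_\eps\int_0^t\E\phi_s^p\,ds,\qquad t\le T.
\end{equation}
\item Let all $\psi_n$ be dominated by $\phi$. Suppose that, $ds\otimes d\P$-a.e., $\psi_n^1\to0$, $|e^{uA}\psi_n^2|_{L_2}\to0$ for all $u\in(0,T]$, and $\psi_n^3(z)\to0$ for all $z$. Then $\E\|\Gamma(\psi_n)\|^p\to0$.
\end{enumerate}
\end{Lemma}
\textbf{Proof.} For $m\ge0$, let $h_m=2^{1-m}T$ and $U_m=\{\rho\le\sqrt{h_m}\}$, and let $[t]_m$ be the largest multiple of $h_m$ not exceeding $t$. Put
\[
dM_s^m=\psi_s^2\,dW_s+\int_{U_m}\psi_s^3\,\tilde\pi(ds\,dz),\qquad dF_s^m=\psi_s^1\,ds+\int_{U\setminus U_m}\psi_s^3\,\tilde\pi(ds\,dz).
\]
Since $\lambda_\pi(U\setminus U_m)<\infty$, the process $F^m$ has finite variation and finitely many jumps. Hence
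\[
\Gamma_t^m=\int_0^te^{(t-s)A}\,dF_s^m+e^{(t-[t]_m)A}\int_0^{[t]_m}e^{([t]_m-s)A}\,dM_s^m
\]
is c\`adl\`ag and adapted. Also $\E|\Gamma_t^m-\Gamma_t(\psi)|^2\le Ch_m\E\phi_T^2$ for each $t$. The difference $D^m=\Gamma^{m+1}-\Gamma^m$ is
\[
D_t^m=\int_{[t]_m}^{[t]_{m+1}}e^{(t-s)A}\,dM_s^m+\int_{[t]_{m+1}}^te^{(t-s)A}\,d(F^{m+1}-F^m)_s.
\]
So $\|D^m\|\le C\max_\Delta\xi_\Delta$, where $\Delta=(s_1,s_2]$ runs over the grid cells of length $h_{m+1}$ and
\[
\xi_\Delta=\Big|\int_\Delta e^{(s_2-s)A}\,dM_s^m\Big|+\int_\Delta\int_{U_m\setminus U_{m+1}}|\psi_s^3(z)|\,\big(\tilde\pi(ds\,dz)+2\lambda_\pi(dz)ds\big).
\]
By {\bf (A)}-(iii), we have $\int_{U_m}\rho^{2p}\,d\lambda_\pi\le Ch_m^{p-1}$ and $\int_{U\setminus U_{m+1}}\rho\,d\lambda_\pi\le Ch_m^{-1/2}$. Thus \eqref{Kunita} with $r=2p$ and H\"older's inequality give $\E\xi_\Delta^{2p}\le Ch_m^{p-1}\E\int_\Delta\phi_s^{2p}\,ds$.

Sum over $\Delta$, and apply the result to $1_{(0,\tau]}\psi$ and $1_{(0,\tau]}\phi$, for a stopping time $\tau\le T$. This is allowed because monotonicity of $\phi$ played no role in the bound, and it leaves $D^m$ unchanged on $[0,\tau]$. We get
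\[
\E|D_\tau^m|^{2p}\le Ch_m^{p-1}\,\E\int_0^\tau\phi_s^{2p}\,ds.
\]
By Lenglart's inequality, the monotonicity of $\phi$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{series}
\E\big[((D^m)_t^*)^p\big]\le Ch_m^{(p-1)/2}\,\big(\E\phi_t^p\big)^{1/2}\Big(\int_0^t\E\phi_s^p\,ds\Big)^{1/2}.
\end{equation}
Finally $[t]_0=0$, so $(\Gamma^0)_t^*$ is at most a constant times the variation of $F^0$ on $[0,t]$. By \eqref{Kunita} with $r=p$ and {\bf (M$_p$)}, its $p$-th moment is at most $C\int_0^t\E\phi_s^p\,ds$. Therefore $\Gamma^0+\sum_mD^m$ converges uniformly in $t$, in $L^p$, to a c\`adl\`ag version of $\Gamma(\psi)$. Young's inequality gives \eqref{maximal}.

For (ii), the bound \eqref{series} is uniform in $n$, so it is enough to treat $\Gamma^m(\psi_n)$ for fixed $m$. Up to a constant, its supremum is bounded by the variation of $F^m$ plus the norms of finitely many stochastic integrals, one for each grid point. Each of these tends to $0$ in $L^p$, by \eqref{Kunita} and dominated convergence.
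\ep

\noindent\textbf{Proof of Proposition \ref{P:SDE}.} Let $s\downarrow0$ in {\bf (A)}-(vi). By Fatou's lemma, $\sigma$ itself is Hilbert-Schmidt and Lipschitz in $\x$ for $|\cdot|_{L_2}$. Write $\psi(X,\alpha)$ for the triple $(b,\sigma,\gamma)$ evaluated along $(X,\alpha)$. It is dominated by $C(1+X^*)$, and $\psi(X,\alpha)-\psi(X',\alpha)$ is dominated by $C(X-X')^*$. By \eqref{maximal}, the map
\[
X\ \longmapsto\ e^{\cdot A}x_0+\Gamma(\psi(X,\alpha))
\]
is a contraction, uniformly in $\alpha$, on the c\`adl\`ag adapted processes with finite norm $\sup_t(e^{-ct}\,\E(X_t^*)^p)^{1/p}$, for $c$ large. Let $X^\alpha$ be its fixed point.

The Picard iterates starting from $0$ are the same under all the equivalent measures $\P^\nu$, and hence so is $X^\alpha$. By induction they satisfy (d). They also satisfy (c), because a stochastic integral vanishes a.s.\ on any event on which its integrand vanishes identically. Both properties pass to the limit.

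For uniqueness without integrability, let $X,X'$ be mild solutions and $\tau=\inf\{t:|X_t-X_t'|>n\}$. Put $\phi_t=\sup_{s\le t,\,s<\tau}|X_s-X_s'|\le n$. The triple $\psi=1_{(0,\tau]}(\psi(X,\alpha)-\psi(X',\alpha))$ is dominated by $C\phi$, and $\phi_t\le\Gamma(\psi)_t^*$. By \eqref{maximal} and Gronwall's lemma, $\phi=0$. Now let $n\to\infty$.

For (b), the contraction property gives
\[
\E\|X^{\alpha^n}-X^\alpha\|^p\le C\,\E\big\|\Gamma\big(\psi(X^\alpha,\alpha^n)-\psi(X^\alpha,\alpha)\big)\big\|^p.
\]
By {\bf (A)}-(v) and Lemma \ref{L:conv}-(ii), the right-hand side tends to $0$ along every subsequence on which $\alpha^n\to\alpha$ a.e. Hence it tends to $0$.

For (a), write $X=X^\alpha$ and let $G\in\Gc_t$. For $s\ge t$,
\[
1_GX_s=1_Ge^{(s-t)A}X_t+\Gamma_s\big(1_G1_{(t,T]}\psi(X,\alpha)\big).
\]
By \eqref{maximal}, the finite function $y(s)=\E[1_G(1+X_s^*)^p]$ satisfies $y(s)\le Cy(t)+\frac12y(s)+C\int_t^sy(u)\,du$. Gronwall's lemma gives $y(T)\le Cy(t)$. As $G$ is arbitrary, this proves (a).
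\ep

\end{document}
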